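\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{A virial proof of breakdown for the subcritical EPDiff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bauer, Preston, and Valletta: for every integer $0\le k<n/2+1$, the EPDiff equation on $\R^n$ with inertia operator $(-\Delta)^k$ has a radial solution with $H^\infty$ initial velocity whose $C^1$ norm blows up in finite time. We observe that the first moment of the momentum grows at the constant rate $(n/2+1-k)$ times the energy, while a momentum that points inward keeps doing so. No special functions or comparison theorems in Banach spaces are needed, and the initial velocity can be taken compactly supported. The same observation rules out global well-posedness for $(1-\Delta)^k$ at every real subcritical order.
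\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The EPDiff equation:}
This article concerns singularity formation for
\begin{equation}\label{EPDiff}
\Omega_t+\nabla_U\Omega+(\nabla U)^T\Omega+\operatorname{div}(U)\Omega=0,\qquad \Omega=AU,
\end{equation}
where the velocity $U$ and the momentum $\Omega$ are time-dependent vector fields on $\R^n$. In Arnold's framework \cite{Arnold}, equation \eqref{EPDiff} describes the geodesics of the right-invariant metric that the inertia operator $A$ induces on the diffeomorphism group \cite{HM}. For $n=1$, the choices $A=1$, $-\Delta$, and $1-\Delta$ give the Burgers, Hunter--Saxton, and Camassa--Holm equations.

\paragraph{Known results on global existence and breakdown:}
For $A=(1-\Delta)^k$, smooth solutions are global when $k>n/2+1$; see \cite{BEK}. Below this threshold, Chae and Liu \cite{CL} found breakdown for $k=0$, and Li, Yu, and Zhai \cite{LYZ} for $k=1$. Bauer, Preston, and Valletta treated $k=2$, $n\ge3$ in \cite{BPV24}. In \cite{BPV25} they reached all subcritical integer orders of the homogeneous operator $(-\Delta)^k$, and conjectured that $n/2+1$ is the threshold for global well-posedness in general. Their proof identifies the radial Green function with a hypergeometric function by induction on $k$, derives two inequalities for it, and compares the Lagrangian flow with an explicit solution of the Liouville equation in a Banach space. Together with Habermann \cite{BHPV}, they recently extended this method to real $k\in[1,n/2+1)$.

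\paragraph{Main contributions:}
We give a simpler proof of the main theorem of \cite{BPV25}.

\begin{theorem*}[Theorem~\ref{main} in Section~\ref{sec:main}]
For each integer $0\le k<n/2+1$, some radial field $U_0\in C_c^\infty(\R^n,\R^n)\subset H^\infty(\R^n,\R^n)$ generates a solution of \eqref{EPDiff} with $A=(-\Delta)^k$ whose $C^1$ norm blows up in finite time.
\end{theorem*}

The proof rests on the virial identity
\begin{equation}\label{introvirial}
\frac{d}{dt}\int_{\R^n}x\cdot\Omega\,dx=\Big(\frac n2+1-k\Big)\int_{\R^n}U\cdot\Omega\,dx .
\end{equation}
The integral on the right is the conserved energy, so below the threshold $\int x\cdot\Omega$ increases at a constant positive rate. But a radial momentum that points inward does so for as long as the solution exists, and then $\int x\cdot\Omega\le0$. Hence the solution cannot exist forever.

This argument uses the symmetry and homogeneity of the Green function, and neither its coefficients nor its sign. A cutoff, controlled by a crude size estimate, then places the initial velocity in $C_c^\infty$. That step is not discussed in \cite{BPV25}, but it is needed to obtain $H^\infty$ data when $4k\ge n+2$; see Remark~\ref{tail}. We also prove local existence and the case $k=0$, so the proof quotes no result about \eqref{EPDiff}.

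Virial arguments for blowup are classical; see Glassey \cite{Glassey} for the Schr\"odinger equation and Sideris \cite{Sideris}, who used the first moment of the momentum for compressible fluids. For $k\le1$, an identity like \eqref{introvirial} follows by taking the trace of the stress tensor of \cite{CL}. The use of radial, inward momenta and of their transport law comes from \cite{LYZ,BPV24,BPV25}. We do not know of an earlier use of \eqref{introvirial} to prove breakdown for EPDiff.

\paragraph{Further directions:}
The proof ends with Section~\ref{sec:proof}. Section~\ref{sec:complements} adds two remarks on the nature of the breakdown. Section~\ref{sec:future} applies the virial argument to $(1-\Delta)^k$, for which breakdown is listed as unknown in \cite{BHPV} outside $k\in\{0,1,2\}$.

\section{Background}\label{sec:background}

\subsection{Radial solutions and momentum transport}

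By a \emph{solution} on $[0,T)$ we mean a smooth radial field $U=u(t,r)\partial_r$ that satisfies \eqref{EPDiff} and whose $C^1(\R^n)$ norm is bounded on compact time intervals. In particular $u(t,0)=0$, so $|u|/r\le\sup|u_r|$. Write $\Omega=\omega\partial_r$ and call $z=r^{n-1}\omega$ the \emph{momentum density}. Since $\operatorname{div}U=u_r+(n-1)u/r$, equation \eqref{EPDiff} becomes
\begin{equation}\label{radial}
z_t+uz_r+2u_rz=0 .
\end{equation}
Let $\gamma$ be the flow of $u$, so that $\gamma_t=u(t,\gamma)$ and $\gamma(0,r)=r$. Then
\begin{equation}\label{logs}
\partial_t\ln\gamma=u(t,\gamma)/\gamma,\qquad \partial_t\ln\gamma_r=u_r(t,\gamma),
\end{equation}
and \eqref{radial} is equivalent to the transport law
\begin{equation}\label{transport}
\gamma_r(t,r)^2\,z(t,\gamma(t,r))=z_0(r).
\end{equation}
Thus the flow carries the sign and the support of $z$.

In the rest of this section and in Section~\ref{sec:criterion}, $A=(-\Delta)^k$ with an integer $1\le k<n/2+1$. We set
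\[
\beta:=n+2-2k\ge1,\qquad a_j:=1+2j,\qquad b_j:=\beta-1+2j\qquad(0\le j<k).
\]
Integrals in $r$ or $s$ without limits are over $(0,\infty)$.

\subsection{Inverting the inertia operator}

\begin{lemma}\label{green}
There are real constants $c_j$ such that, for every $z\in C_c^\infty(0,\infty)$, the unique bounded smooth radial field with momentum density $z$ is given by
\begin{equation}\label{kernel}
u(r)=Gz(r):=\int K(r,s)z(s)\,ds,\qquad K(r,s)=\sum_{j=0}^{k-1}c_j\min\{r,s\}^{a_j}\max\{r,s\}^{-b_j}.
\end{equation}
In particular, $K$ is symmetric and homogeneous of degree $2-\beta$, and for some $C=C(n,k)>0$,
\begin{equation}\label{size}
\frac{|u(r)|}{r}+|u_r(r)|\le C\int\frac{s\,|z(s)|}{\max\{r,s\}^{\beta}}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
With $D=r\partial_r$, the vector Laplacian is $-\Delta(u\partial_r)=\big(r^{-2}(1-D)(n-1+D)u\big)\partial_r$. Since $Dr^{-2}=r^{-2}(D-2)$, the equation to be solved is the Euler equation
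\begin{equation}\label{euler}
P(D)u=r^{3-\beta}z,\qquad P(\lambda)=\prod_{j=0}^{k-1}(a_j-\lambda)(b_j+\lambda).
\end{equation}
The roots $a_j\ge1$ and $-b_j\le0$ are distinct, and $\lambda\mapsto2-\beta-\lambda$ interchanges the two factors with index $j$. So the partial fraction expansion of $1/P$ has the form
\[
\frac1{P(\lambda)}=\sum_jc_j\Big(\frac1{a_j-\lambda}+\frac1{b_j+\lambda}\Big).
\]
The operators $a-D$ and $b+D$ have the right inverses $f\mapsto r^a\int_r^\infty s^{-a-1}f\,ds$ and $f\mapsto r^{-b}\int_0^rs^{b-1}f\,ds$. Therefore \eqref{euler} is solved by
\begin{equation}\label{formula}
u(r)=\sum_jc_j\Big(r^{a_j}\int_r^\infty s^{-b_j}z\,ds+r^{-b_j}\int_0^rs^{a_j}z\,ds\Big),
\end{equation}
which is \eqref{kernel}. This function is bounded and is an odd polynomial near $r=0$, so $u\partial_r$ is smooth. It is unique because no nonzero combination of the powers $r^{a_j},r^{-b_j}$ is bounded and vanishes at $0$. Finally, $K$ is continuous, so $u_r=\int\partial_rK\,z\,ds$, and \eqref{size} holds term by term.
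\end{proof}

\subsection{Local existence and continuation}

The next lemma is the usual particle-trajectory argument \cite{EM,MB,BPV24}. It is brief here because the momentum stays away from $0$ and $\infty$.

\begin{lemma}\label{local}
Let $z_0\in C_c^\infty(0,\infty)$. There is a unique maximal solution with $u(0)=Gz_0$, defined on an interval $[0,T)$. It satisfies $z(t)\in C_c^\infty(0,\infty)$ and $u=Gz$. If $T<\infty$, then $\int_0^T\sup_r|u_r|\,dt=\infty$.
\end{lemma}

\begin{proof}
Let $I=[r_0,r_1]\subset(0,\infty)$ contain the support of $z_0$ in its interior. For any solution, \eqref{transport} shows that $z(t)$ is supported in $\gamma(t,I)$, so $u=Gz$. Changing variables in \eqref{formula}, we find on $I$ that
\begin{equation}\label{ode}
\gamma_t=F(\gamma):=\sum_jc_j\Big(\gamma^{a_j}\int_r^{r_1}\frac{\gamma^{-b_j}z_0}{\gamma_s}\,ds+\gamma^{-b_j}\int_{r_0}^r\frac{\gamma^{a_j}z_0}{\gamma_s}\,ds\Big),\qquad\gamma(0,r)=r.
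\end{equation}
Conversely, given a smooth solution of \eqref{ode} with $\gamma,\gamma_r>0$, define $z$ by \eqref{transport}, extend it by zero, and set $u=Gz$. Then $\gamma_t=u(t,\gamma)$ on $I$, so $u$ is a solution.

The integrals in \eqref{ode} regain the derivative lost in $\gamma_s$. Hence $F$ is a smooth vector field on the open subset $\{\gamma>0,\ \gamma_r>0\}$ of $C^m(I)$ for each $m\ge1$, and Picard's theorem applies. For $m\ge2$, the function $\partial_r^mF(\gamma)$ is affine in $\partial_r^m\gamma$, with coefficients controlled by $\|\gamma\|_{C^{m-1}}$, $\min\gamma$, and $\min\gamma_r$. By Gr\"onwall's inequality the lifespan $T$ is the same for all $m$, so $\gamma$ is smooth.

If $T$ and $\int_0^T\sup|u_r|\,dt$ were both finite, \eqref{logs} would keep $\gamma$ and $\gamma_r$ between positive constants. Then $F(\gamma)$ would be bounded in $C^1(I)$, and $\gamma$ would converge in the open set above as $t\nearrow T$. The solution would then continue past $T$, contradicting maximality.
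\end{proof}

\section{A virial breakdown criterion}\label{sec:criterion}

\subsection{The virial identity}

For the solutions of Lemma~\ref{local}, define the energy and the virial by
\[
E=\int uz\,dr,\qquad V=\int rz\,dr .
\]
These are the two integrals in \eqref{introvirial}, divided by $|S^{n-1}|$.

\begin{proposition}\label{virial}
The energy is constant, and $V(t)=V(0)+\frac\beta2Et$.
\end{proposition}

\begin{proof}
For any smooth $f$, equation \eqref{radial} and an integration by parts give
\[
\int fz_t\,dr=\int(uf_r-u_rf)\,z\,dr .
\]
Taking $f=u$ and using the symmetry of $K$, we get $E'=2\int uz_t\,dr=0$. Taking $f=r$ and using symmetry and then homogeneity, we get
\[
V'=E-\int ru_rz\,dr=E-\frac12\iint(r\partial_rK+s\partial_sK)\,z(r)z(s)\,dr\,ds=E-\frac{2-\beta}2E=\frac\beta2E.\qedhere
\]
\end{proof}

If $z_0\le0$ and $E>0$, breakdown is now immediate: $V\le0$ by \eqref{transport}, so $T\le2|V(0)|/(\beta E)$. It remains only to arrange that the initial velocity lies in $H^\infty$.

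\begin{remark}\label{tail}
For large $r$, formula \eqref{formula} gives $u=c_0Vr^{1-\beta}+O(r^{-1-\beta})$. Here $c_0>0$, since all factors of $P$ other than $a_0-\lambda$ are positive at $\lambda=1$. When $4k\ge n+2$, it follows that $U\in L^2$ only if $V=0$. In that range $H^\infty$ data therefore require some outward momentum. Proposition~\ref{virial} also shows that the solution then leaves $L^2$ at once, which is why we do not require solutions to remain in $H^\infty$.
\end{remark}

\subsection{Breakdown with outward momentum away from the origin}

\begin{theorem}\label{criterion}
There is a constant $\kappa=\kappa(n,k)>0$ with the following property. Let $z_0\in C_c^\infty(0,\infty)$ satisfy $z_0\le0$ on $(0,1]$, and put $M=\int r|z_0|\,dr$. If $E>\kappa M^2$, then $T\le8M/(\beta E)$.
\end{theorem}

\begin{proof}
The positive part $z^+$ vanishes for $r\le\gamma(t,1)$. We measure the deformation of the remaining region by
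\[
L(t)=\int_0^t\ \sup_{r\ge\gamma(\tau,1)}\Big(\frac{|u(\tau,r)|}{r}+|u_r(\tau,r)|\Big)\,d\tau .
\]
By \eqref{logs}, we have $\gamma(t,1)\ge e^{-L}$, and $\gamma/\gamma_r\le e^Lr$ for $r\ge1$. Proposition~\ref{virial} and \eqref{transport} then give
\begin{equation}\label{squeeze}
-M+\frac\beta2Et\ \le\ V\ \le\ \int rz^+\,dr\ =\ \int_1^\infty\frac{\gamma}{\gamma_r}\,z_0^+\,dr\ \le\ e^LM .
\end{equation}
In particular $\int r|z|\,dr=2\int rz^+\,dr-V\le3e^LM$, and so \eqref{size} yields $L'\le3CMe^{(1+\beta)L}$. Hence $L\le1$ for $t<\min\{T,t_*\}$, where $t_*=(3Ce^{1+\beta}M)^{-1}$. For these times \eqref{squeeze} gives $\frac\beta2Et\le4M$. Thus
\[
\min\{T,t_*\}\le\frac{8M}{\beta E}.
\]
With $\kappa=24Ce^{1+\beta}/\beta$, the right side is less than $t_*$, so the minimum is $T$.
\end{proof}

\section{Breakdown for the homogeneous Sobolev inertia operator}\label{sec:main}

\begin{theorem}\label{main}
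Let $n\ge1$, let $k$ be an integer with $0\le k<n/2+1$, and let $A=(-\Delta)^k$. There is a radial field $U_0\in C_c^\infty(\R^n,\R^n)$ for which the unique maximal solution of \eqref{EPDiff} has a finite lifespan $T$ and satisfies $\int_0^T\|\nabla U(t)\|_{L^\infty}\,dt=\infty$. In particular, its $C^1$ norm blows up at time $T$.
\end{theorem}

\subsection{Proof of breakdown}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The case $k\ge1$.} We concentrate an inward momentum near the origin and cut off its velocity. Fix a nonzero $\zeta\le0$ in $C_c^\infty(0,1)$ and let $w=G\zeta$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon\le1$ set
\[
u_0(r)=\chi(r)\,\varepsilon^{1-\beta}w(r/\varepsilon),\qquad U_0=u_0\partial_r\in C_c^\infty(\R^n,\R^n).
\]
On $(0,1]$, equation \eqref{euler} gives $z_0=\varepsilon^{-2}\zeta(r/\varepsilon)\le0$, so $\int_0^1r|z_0|\,dr$ does not depend on $\varepsilon$. For $r\ge1$, formula \eqref{formula} gives
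\[
u_0(r)=\chi(r)\sum_jc_j\,\varepsilon^{2j}r^{-b_j}\int s^{a_j}\zeta\,ds,
\]
so $z_0$ is bounded on $[1,2]$ uniformly in $\varepsilon$ and vanishes for $r\ge2$. Thus $z_0\in C_c^\infty(0,\infty)$, $u_0=Gz_0$ by Lemma~\ref{green}, and $M$ stays bounded as $\varepsilon\to0$.

On the other hand, integrating by parts and keeping only the ball $|x|<\varepsilon$, we have
\[
|S^{n-1}|\,E=\int_{\R^n}|\nabla^kU_0|^2\,dx\ \ge\ \varepsilon^{-\beta}\int_{|x|<1}|\nabla^k(w\partial_r)|^2\,dx .
\]
The last integral is positive because $\zeta\ne0$. So $E>\kappa M^2$ for small $\varepsilon$, and Theorem~\ref{criterion} and Lemma~\ref{local} give the claim.

\emph{The case $k=0$.} As in \cite{CL}, the gradient at the origin obeys a Riccati equation. Writing $U=v\,x$ turns \eqref{radial} into $v_t+3rvv_r+(n+2)v^2=0$. The method of characteristics gives the unique solution
\[
v\big(t,h^{3/(n+2)}x\big)=\frac{v_0(x)}{h},\qquad h=1+(n+2)\,t\,v_0(x).
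\]
Choose a radial $v_0\in C_c^\infty(\R^n)$, nondecreasing in $r$, with $v_0(0)=-1$. For $t<T:=1/(n+2)$, the function $h$ is positive and nondecreasing in $r$, so $x\mapsto h^{3/(n+2)}x$ is a diffeomorphism. The solution is therefore smooth and compactly supported on $[0,T)$, and $u_r(t,0)=-1/(1-(n+2)t)$.
\end{proof}

\subsection{The gradient at the origin}\label{sec:complements}

The next two remarks are not used in the proof. In both, $k\ge1$ and
\[
B(t):=\int r^{1-\beta}|z|\,dr=\int\frac{\gamma^{1-\beta}}{\gamma_r}\,|z_0|\,dr,\qquad g:=u_r+(\beta-1)\frac ur .
\]
By \eqref{logs} we have $B'=-\int g\,r^{1-\beta}|z|\,dr$.

\begin{remark}[The $C^1$ norm tends to infinity]
Consider a solution as in Theorem~\ref{criterion}. By \eqref{size}, $|u|/r+|u_r|\le CB$. So $B$ is unbounded as $t\nearrow T$ and $B'\le\beta CB^2$, which forces $B\ge1/(\beta C(T-t))$. Since $L\le1$ on $[0,T)$, \eqref{squeeze} gives $\int r^{1-\beta}z^+\,dr\le e^{1+\beta}M$. Hence, by \eqref{formula},
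\[
u_r(t,0)=c_0\int r^{1-\beta}z\,dr\le c_0\Big(2e^{1+\beta}M-\frac1{\beta C(T-t)}\Big).
\]
Thus $u_r(t,0)\to-\infty$ and $\gamma_r(t,0)\to0$ as $t\nearrow T$.
\end{remark}

\begin{remark}[Arbitrary inward momenta]
The criterion of \cite{BPV25} also applies to $z_0\le0$ without compact support, assuming a local solution of \eqref{transport} with $u=Gz$. For such solutions with $0<B(0)<\infty$, breakdown follows from a scalar inequality in which the weight $r^{\beta-1}$ is the comparison function of \cite{BPV25}.

Put $Z(r)=\int_r^\infty s^{1-\beta}z\,ds$. For $z\in C_c^\infty(0,\infty)$, integrating \eqref{euler} once from infinity gives
\[
\prod_{j=1}^{k-1}(2j-D)(\beta+2j+D)\,g=Z .
\]
On bounded functions, $a\pm D$ with $a>0$ is inverted by $f\mapsto\int_0^\infty e^{-a\tau}f(e^{\mp\tau}r)\,d\tau$. So $g(r)=\int Z(\theta r)\,d\nu(\theta)$ for a finite positive measure $\nu$ with $c:=\nu((0,1])>0$. By \eqref{size} and density, this identity holds whenever $B<\infty$. If $z\le0$, then $Z$ is nonpositive and nondecreasing, so $g\le cZ$. Therefore $B'\ge-c\int ZZ_r\,dr=\frac c2B^2$, and $T\le2/(cB(0))$.
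\end{remark}

\subsection{Towards the conjecture: non-homogeneous operators of real order}\label{sec:future}

For $(1-\Delta)^k$ the virial argument needs neither a Green function nor a cutoff.

\begin{proposition}
Let $A=(1-\Delta)^k$ with real $0\le k<n/2+1$. Let $\Omega_0\in C_c^\infty(\R^n,\R^n)$ be nonzero and radial with $x\cdot\Omega_0\le0$, and let $U_0=A^{-1}\Omega_0$. Then every radial solution $U\in C^1([0,T),H^\infty)$ of \eqref{EPDiff} with $U(0)=U_0$ satisfies
\[
T\le\frac{\big|\int x\cdot\Omega_0\,dx\big|}{(\frac n2+1-k)\int U_0\cdot\Omega_0\,dx}<\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{transport}, $\Omega(t)$ is compactly supported and $x\cdot\Omega\le0$. In particular $U(t)$ is a Schwartz field. For any smooth field $X$, equation \eqref{EPDiff} gives $\int X\cdot\Omega_t\,dx=\int\Omega\cdot(\nabla_UX-\nabla_XU)\,dx$. The choice $X=U$ shows that $\int U\cdot\Omega\,dx>0$ is conserved. For $X=x$, the unitary Fourier transform of $\nabla_XU$ is $-n\widehat U-\xi\cdot\nabla\widehat U$. Plancherel's theorem and an integration by parts in $\xi$ then give
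\[
\frac d{dt}\int x\cdot\Omega\,dx=\int\Big(\frac n2+1-\frac{k|\xi|^2}{1+|\xi|^2}\Big)(1+|\xi|^2)^k|\widehat U|^2\,d\xi\ge\Big(\frac n2+1-k\Big)\int U\cdot\Omega\,dx .
\]
Since $\int x\cdot\Omega\,dx\le0$ on $[0,T)$, the bound follows.
\end{proof}

A unique solution with radial data is radial, by the $O(n)$ symmetry of \eqref{EPDiff}. So the equation with $A=(1-\Delta)^k$ is not globally well-posed in $H^\infty$ for any real $0\le k<n/2+1$. This proves the ``only if'' half of the conjecture of \cite{BPV25} for these operators. The argument gives no finite bound on the lifespan at the critical order $k=n/2+1$.

\end{document}
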